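\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf{A}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Ps}{\mathbf{P}^\star}
\newcommand{\Pc}{\mathbf{P}^\circ}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\rs}{{r^\star}}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\argmax}{\mathop{\mathrm{argmax}}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\newcommand{\one}{\boldsymbol{1}}

\title{The minimal penalty for Markov order estimation\\ without a cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
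\maketitle

\begin{abstract}
We find the almost sure upper envelope of the likelihood ratio statistic of a
Markov chain on a finite alphabet $\A$, simultaneously for all orders and with
the exact constant. It follows that the order estimator with penalty
$c|\A|^r\log\log n$ and no upper bound on the order is strongly consistent if
and only if $c>1/(|\A|-1)$. This answers a question of Csisz\'ar and Shields
that was partly resolved by van Handel. More generally, an integral test
characterizes the consistent penalties $|\A|^r\psi(n)$. We also show that
$\log\log n$ need not be multiplied by the dimension: the penalty
$c\,r\log\log n+b|\A|^r$ suffices, and we determine the critical values of
$c$ and $b$.
\end{abstract}

\section{Introduction}

Let $X_1,X_2,\ldots$ be a Markov chain with values in a finite alphabet $\A$.
Its \emph{order} $\rs$ is the least number of past symbols that determine the
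conditional law of the next one. A standard way to recover $\rs$ from
$X_1,\ldots,X_n$ is to weigh fit against complexity. Writing $L_n(r)$ for the
largest log-likelihood attained by a chain of order at most $r$, one sets
\[
 \hat r_n=\argmax_{0\le r<\kappa(n)}\{L_n(r)-\pen(n,r)\}
\]
for some penalty $\pen(n,r)$ and cutoff $\kappa(n)$. The estimator is
\emph{strongly consistent} if $\hat r_n\to\rs$ almost surely. A large penalty
favors underestimation, so one would like to know how small the penalty can be.

Penalties of size $\log\log n$ were introduced by Hannan and Quinn \cite{HQ79}
for autoregressions. For Markov chains whose order has a known bound, Finesso
\cite{Fin90} proved that $C|\A|^r\log\log n$ is strongly consistent when $C$ is
large enough; see also \cite{Dor08}. Without a bound on the order, the known
penalties are larger. Following work of Kieffer \cite{Kie93}, Csisz\'ar and
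Shields \cite{CS00} treated the BIC penalty, and Csisz\'ar \cite{Cs02} obtained
consistency for
\[
 \pen(n,r)=c|\A|^r\log n,\qquad \kappa(n)=\infty
\]
with any $c>0$. These papers raised the question whether $\log n$ can be
replaced by $\log\log n$. The closest result is that of van Handel \cite{vH11},
who proved consistency for
\[
 \pen(n,r)=C^\star|\A|^r\log\log n,\qquad \kappa(n)=\alpha^\star\log n,
\]
where $C^\star$ is a large constant and $\alpha^\star$ depends on the unknown
law. Whether the cutoff can be removed is left open there. Gassiat and van
Handel \cite{GvH13} later obtained $\log\log n$ penalties without a bound on the
order for models of i.i.d.\ observations. To our knowledge the Markov question
has remained open.

\subsection{Results of this paper}

We remove the cutoff and identify the minimal penalty. The main theorem of
\cite{vH11} states that almost surely, for large $n$,
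\[
 L_n(r)-L_n(\rs)\le C_0|\A|^r\log\log n
 \qquad\text{for }\rs<r<\alpha^\star\log n .
\]
We will show that the product can be replaced by a sum, and that no restriction
on $r$ is needed: almost surely, for large $n$,
\begin{equation}\label{eq:additive}
 L_n(r)-L_n(\rs)\le(1+\varepsilon)\log\log n+C_\varepsilon|\A|^r
 \qquad\text{for all }r>\rs .
\end{equation}
This is a consequence of Theorem \ref{thm:main}, which gives an explicit
envelope for the left-hand side that is attained along every sequence of
nondegenerate orders. There are two main conclusions for the estimator with
$\kappa(n)=\infty$.

First, let $\psi$ be nondecreasing, unbounded and $o(n)$. Then the penalty
$|\A|^r\psi(n)$ is strongly consistent for every irreducible chain if and only if
\begin{equation}\label{eq:univ}
 \sum_n\frac1n\,\psi(n)^{(|\A|-1)^2/2}\,e^{-(|\A|-1)\psi(n)}<\infty .
\end{equation}
For $\psi(n)=c\log\log n$ this says $c>1/(|\A|-1)$. The same condition is
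necessary when the order is known to be $0$ or $1$. Within this family of
penalties, nothing is therefore lost by having no bound on the order.

Second, far smaller penalties are available at high orders. The penalty
\[
 \pen(n,r)=c\,r\log\log n+b|\A|^r
\]
is strongly consistent for every irreducible chain if $c>1$ and $b>b_\A$, and
it is not if $c\le1$ or $b<b_\A$. The constant $b_\A$ is explicit and lies
strictly between $(|\A|-1)/2$ and $|\A|-1$. In particular, Akaike's penalty
$(|\A|-1)|\A|^r$ becomes consistent when $(1+\varepsilon)r\log\log n$ is added
to it.

\subsection{Comparison with the approaches of Csisz\'ar--Shields and van Handel}

The results on small orders in \cite{CS00,Cs02,vH11} rest on large-scale
typicality: every word of length at most $\alpha^\star\log n$ occurs about as
often as expected. Longer words may be expected to occur only a bounded number
of times, and then typicality fails. The argument used for these orders in
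\cite{CS00,Cs02} needs a penalty of size $\log n$ per parameter.

We compute the statistic in both ranges. For small orders we couple it with a
single infinite-dimensional Brownian motion. For large orders we prove a law of
large numbers, in which frequent words contribute chi-square terms and rare
words contribute functionals of Poisson variables. The latter can raise the
mean above its chi-square value, which is why $b_\A>(|\A|-1)/2$. Among all
chains, only the uniform i.i.d.\ process requires $b>(|\A|-1)/2$ to be raised
to $b>b_\A$. The same process is the counterexample to the consistency of
minimum description length estimators in \cite{CS00}.

Several ingredients are borrowed. Lemma \ref{lem:counts} is a version of the
typicality estimates of \cite{CS00,Cs02}. The representation of a chain by
independent stacks of symbols is classical \cite{Bil61}, and the Gaussian
coupling of each stack is that of Koml\'os, Major and Tusn\'ady \cite{KMT75}.
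Poisson expressions for the mean of a likelihood ratio statistic are known for
sparse multinomial samples \cite{Mor75,Pan03}. Unlike the empirical process
method of \cite{vH11}, our proof uses the explicit form of the maximal
likelihood.

\subsection{Organization of the paper}

Section \ref{sec:main} states the main theorem and derives its consequences for
order estimation. Section \ref{sec:reduction} reduces the theorem to two
approximation results, which are proved in Section \ref{sec:proof}. The
appendices contain a law of iterated logarithm for Brownian motion that is
uniform in the dimension, and the computation of the constant $b_\A$.

\section{Main results}\label{sec:main}

Let $2\le|\A|<\infty$, and write $X_{m:n}=(X_m,\ldots,X_n)$. Let $\Theta^r$ be
the set of laws of time homogeneous Markov chains of order at most $r$, with
arbitrary initial distribution on $\A^r$, and put
\[
 L_n(r)=\sup_{\PP\in\Theta^r}\log\PP(X_{1:n}).
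\]
All penalties are nondecreasing in $r$. From now on there is no cutoff:
$\hat r_n$ is the smallest maximizer of $L_n(r)-\pen(n,r)$ over all $r\ge0$. It
exists because $L_n(r)=0$ for $r\ge n$.

The observations have a stationary law $\Ps$ of order $\rs$. Let $\W_r$ be the
set of words $w\in\A^r$ with $\Ps(w)>0$. As in \cite{CS00,vH11}, we assume that
$\Ps$ is irreducible, that is, the chain of blocks $X_{t+1:t+\rs}$ is
irreducible on $\W_\rs$. It may be periodic. We study the likelihood ratio
statistic
\[
 \Lambda_n(r)=L_n(r)-L_n(\rs),\qquad r>\rs .
\]
If the entropy rate $H$ of $\Ps$ vanishes, the chain is a deterministic cycle
and $\Lambda_n(r)=0$. Except in Corollary \ref{cor:univ}, \emph{we therefore
assume that $H>0$.}

For $r\ge\rs$, the number of free parameters at order $r$ is
$d_r=|\W_{r+1}|-|\W_r|$. It is nondecreasing and unbounded (Lemma
\ref{lem:chain}). Let $r^+$ be the least $r>\rs$ with $d_r>d_\rs$. When all
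transitions are possible, $d_r=(|\A|-1)|\A|^r$ and $r^+=\rs+1$.

\begin{defn}
Let $f(\lambda)=\EE[N\log(N/\lambda)]$, where $N$ is Poisson with mean
$\lambda$. Set
\[
 D_n(r)=\sum_{v\in\W_{r+1}}f(n\Ps(v))-\sum_{w\in\W_r}f(n\Ps(w)),
 \qquad
 \Psi(D,x)=\inf_{0<\theta<1}\frac{x-D\log(1-\theta)}{\theta}.
\]
The \emph{envelope} is $E_n(r)=\Psi(D_n(r),\log\log n)$.
\end{defn}

One should think of $D_n(r)\ge0$ as half the effective number of parameters at
sample size $n$. For $D>0$, $\Psi(D,x)$ is the solution $y\ge D$ of
$y-D-D\log(y/D)=x$. The inequalities
$\theta\le-\log(1-\theta)\le\theta+\theta^2/(2(1-\theta))$ give
\begin{equation}\label{eq:psi}
 D+x\le\Psi(D,x)\le D+x+\sqrt{2Dx}.
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
Each of the following statements holds $\Ps$-a.s.
\begin{enumerate}
\item[(a)] $\displaystyle\limsup_{n\to\infty}\ \sup_{r>\rs}\
 \frac{\Lambda_n(r)}{E_n(r)}=1$.
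\item[(b)] For any given nonrandom sequence $r_n\ge r^+$,
 $\displaystyle\limsup_{n\to\infty}\frac{\Lambda_n(r_n)}{E_n(r_n)}=1$.
\item[(c)] For any $\alpha>0$,
 $\displaystyle\lim_{n\to\infty}\ \sup_{r\ge\alpha\log n}
 \left|\frac{\Lambda_n(r)}{D_n(r)}-1\right|=0$.
\item[(d)] For $\rs<r<r^+$ the sequence $\Lambda_n(r)$ is bounded. For fixed
 $r\ge r^+$, $\nu=d_r-d_\rs$ and a given sequence $\varphi(n)\nearrow\infty$,
 the quantity $\limsup_n\{\Lambda_n(r)-\varphi(n)\}$ equals $-\infty$ if
 \begin{equation}\label{eq:test}
  \sum_n\frac1n\,\varphi(n)^{\nu/2}e^{-\varphi(n)}<\infty,
 \end{equation}
 and equals $+\infty$ otherwise.
\end{enumerate}
\end{thm}

To apply the theorem we need to know how large $D_n(r)$ can be. Define
\[
 b_\A=\sup_{\lambda>0}\{|\A|f(\lambda)-f(|\A|\lambda)\}.
\]
Numerically, $b_\A\approx0.61$ for a binary alphabet. The next lemma is proved
in Appendix \ref{app:dim}.

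\begin{lem}\label{lem:dim}
We have $0\le D_n(r)\le(|\A|-1)|\A|^r$ and $(|\A|-1)/2<b_\A<|\A|-1$. Moreover,
\[
 b^\star:=\lim_{r\to\infty}\sup_n\frac{D_n(r)}{|\A|^r}=
 \begin{cases}
  b_\A&\text{if $\Ps$ is the uniform i.i.d.\ law},\\
  0&\text{if some word has probability zero},\\
  (|\A|-1)/2&\text{otherwise}.
 \end{cases}
\]
\end{lem}

We first put Theorem \ref{thm:main} in the form of \cite[Theorem 2.3]{vH11}.

\begin{cor}\label{cor:lil}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on
$\varepsilon$ and $|\A|$, such that \eqref{eq:additive} holds eventually
$\Ps$-a.s. Moreover,
\[
 \limsup_{n\to\infty}\frac1{\log\log n}\sup_{r>\rs}\frac{\Lambda_n(r)}{|\A|^r}
 =|\A|^{-r^+}\qquad\Ps\text{-a.s.}
\]
\end{cor}

\begin{proof}
The first claim follows from part (a), \eqref{eq:psi} and Lemma \ref{lem:dim}.
Together with the boundedness of $\Lambda_n(r)$ for $r<r^+$, it gives the upper
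bound in the second claim. The lower bound is part (b) with $r_n=r^+$.
\end{proof}

We turn to order estimation. For $r<\rs$, the ergodic theorem shows that
$(L_n(r)-L_n(\rs))/n$ converges a.s.\ to a negative constant; see
\cite[Proposition A.1]{CS00}. So underestimation eventually stops whenever
$\pen(n,r)=o(n)$ for each $r$, and only the orders $r>\rs$ need attention. To
first order, the envelope is the minimal penalty among all functions of $n$
and $r$.

\begin{cor}\label{cor:general}
Let $\pen(n,r)=o(n)$ for each $r$, and put
\[
 q_n(r)=\frac{\pen(n,r)-\pen(n,\rs)}{E_n(r)}.
\]
If $\liminf_n\inf_{r>\rs}q_n(r)>1$, then $\hat r_n\to\rs$ a.s. If
$\limsup_n\inf_{r\ge r^+}q_n(r)<1$, then $\hat r_n\ne\rs$ infinitely often a.s.
\end{cor}

\begin{proof}
The first claim follows from part (a). For the second, apply part (b) to a
sequence $r_n\ge r^+$ with $\limsup_nq_n(r_n)<1$.
\end{proof}

For penalties of the customary form there is an exact criterion.

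\begin{cor}\label{cor:iff}
Let $\pen(n,r)=\eta(r)\psi(n)+b|\A|^r$, where $b\ge0$, $\eta$ is strictly
increasing and unbounded, $\psi(n)\nearrow\infty$ and $\psi(n)=o(n)$. Put
\[
 \varphi(n)=\{\eta(r^+)-\eta(\rs)\}\psi(n),\qquad \nu=d_{r^+}-d_\rs .
\]
If \eqref{eq:test} fails, then $\hat r_n\ne\rs$ infinitely often a.s. If
\eqref{eq:test} holds, and either $\eta(r)=|\A|^r$ or $b>b^\star$, then
$\hat r_n\to\rs$ a.s.
\end{cor}

\begin{proof}
With $\theta(r)=\{\eta(r)-\eta(\rs)\}/\{\eta(r^+)-\eta(\rs)\}$ we have
\[
 \pen(n,r)-\pen(n,\rs)=\theta(r)\varphi(n)+b(|\A|^r-|\A|^\rs).
\]
If \eqref{eq:test} fails, part (d) shows that $r^+$ is preferred to $\rs$
infinitely often.

Suppose \eqref{eq:test} holds. By part (d), each order $\rs<r\le r^+$ is
eventually rejected. Since $\varphi$ is monotone, \eqref{eq:test} implies that
$e^{-\varphi(n)}\log n$ is bounded, so $\varphi(n)\ge\log\log n-C$. Each fixed
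$r>r^+$ has $\theta(r)>1$, and is eventually rejected by \eqref{eq:additive}.

It remains to reject all large orders at once. Given $\varepsilon>0$, part (a),
\eqref{eq:psi} and Lemma \ref{lem:dim} yield constants $R$ and $C'$ such that
eventually
\[
 \Lambda_n(r)\le(b^\star+\varepsilon)|\A|^r+C'\log\log n
 \qquad\text{for all }r\ge R .
\]
Increase $R$ until $\theta(R)\ge4C'$. Then
$\frac12\theta(r)\varphi(n)\ge C'\log\log n$ for $r\ge R$ and large $n$, so it
suffices that
\[
 \tfrac12\theta(r)\varphi(n)+b(|\A|^r-|\A|^\rs)>(b^\star+\varepsilon)|\A|^r
 \qquad\text{for all }r\ge R
\]
when $n$ is large. As $\varphi(n)\to\infty$, this holds if $\eta(r)=|\A|^r$, and
also if $b>b^\star+\varepsilon$.
\end{proof}

Finally, call a penalty \emph{universally consistent} if $\hat r_n\to\rs$ a.s.\
for every stationary irreducible chain on $\A$.

\begin{cor}\label{cor:univ}
Let $\psi(n)\nearrow\infty$, $\psi(n)=o(n)$, $c>0$ and $b\ge0$.
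\begin{enumerate}
\item[(i)] The penalty $|\A|^r\psi(n)$ is universally consistent if and only if
 \eqref{eq:univ} holds. In particular, $c|\A|^r\log\log n$ is universally
 consistent if and only if $c>1/(|\A|-1)$.
\item[(ii)] The penalty $c\,r\log\log n+b|\A|^r$ is universally consistent if
 $c>1$ and $b>b_\A$. It is not universally consistent if $c\le1$ or $b<b_\A$.
\end{enumerate}
\end{cor}

\begin{proof}
If $H=0$, then $\Lambda_n(r)=0$ and all these penalties are consistent. Let
$H>0$.

(i) For the uniform i.i.d.\ law, $r^+=1$ and $\nu=(|\A|-1)^2$, so
\eqref{eq:test} is \eqref{eq:univ}. This proves necessity. Conversely, assume
\eqref{eq:univ}. Every chain with $\rs=0$ has $r^+=1$,
$\varphi=(|\A|-1)\psi$ and $\nu\le(|\A|-1)^2$. Every chain with $\rs\ge1$ has
$\varphi(n)\ge|\A|(|\A|-1)\psi(n)\ge2\log\log n-C$. In both cases
\eqref{eq:test} holds.

(ii) Corollary \ref{cor:iff} gives the positive statement, since
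$b^\star\le b_\A$. Applied to the uniform law, it also gives the case $c\le1$.
If $b<b_\A$, choose $\lambda$ with $b':=|\A|f(\lambda)-f(|\A|\lambda)>b$, and let
$n=\lceil\lambda|\A|^{r+1}\rceil$ with $r\to\infty$. Under the uniform law,
part (c) gives $\Lambda_n(r)/|\A|^r\to b'$, whereas $\pen(n,r)/|\A|^r\to b$.
\end{proof}

\begin{rem}
We do not decide the boundary case $c>1$, $b=b_\A$ of part (ii). By Corollary
\ref{cor:iff} and Lemma \ref{lem:dim}, that penalty is consistent for every
chain except possibly the uniform i.i.d.\ process.
\end{rem}

\begin{rem}
Stationarity is only a convenience. An irreducible chain with another initial
distribution on $\W_\rs$ is absolutely continuous with respect to the
stationary one, so the almost sure statements carry over.
\end{rem}

\section{Reduction to two approximation results}\label{sec:reduction}

Below, $C$ and $c$ denote positive constants that may change from line to line
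and do not depend on $n$ or $r$. For $\rs\le r<n$, let
\[
 S_n(r)=L_n(r)-\log\Ps(X_{r+1:n}\,|\,X_{1:r}).
\]
Then
\begin{equation}\label{eq:decomp}
 \Lambda_n(r)=S_n(r)-S_n(\rs)+\beta_r,\qquad
 \beta_r:=-\log\Ps(X_{\rs+1:r}\,|\,X_{1:\rs})\in[0,Cr].
\end{equation}
The following two propositions describe the small and the large orders.

\begin{prop}\label{prop:small}
There exist $\alpha_0>0$ and a probability space carrying a chain with law $\Ps$
and independent standard Brownian motions $B_1,B_2,\ldots$, such that
\[
 \max_{\rs\le r\le\alpha_0\log n}
 \Bigg|S_n(r)-\frac1{2n}\sum_{i=1}^{d_r}B_i(n)^2\Bigg|=O(n^{-1/5})
 \qquad\text{a.s.}
\]
Moreover, $D_n(r)=d_r/2+o(1)$ uniformly in this range of $r$.
\end{prop}

\begin{prop}\label{prop:large}
For each $\alpha>0$ there is $\delta>0$ such that $D_n(r)\ge n^\delta$ for all
$r\ge\alpha\log n$ and all large $n$. Moreover, part (c) of Theorem
\ref{thm:main} holds.
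\end{prop}

We will also use a regularity property of $\Psi$. This function is
nondecreasing in each argument and homogeneous of degree one. It is continuous
on $[0,\infty)^2$, by concavity in the interior and by \eqref{eq:psi} on the
boundary. Uniform continuity on compact sets and \eqref{eq:psi} thus give
\begin{equation}\label{eq:cont}
 \frac{\Psi(D',x')}{\Psi(D,x)}\to1\quad\text{uniformly as}\quad
 \frac{|D'-D|+|x'-x|}{D+x}\to0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (c) is contained in Proposition \ref{prop:large}. That proposition and
\eqref{eq:psi} also show that $\Lambda_n(r)/E_n(r)\to1$ uniformly over
$r\ge\alpha_0\log n$.

For the other orders, we work on the space of Proposition \ref{prop:small} and
put $Q_d(t)=\frac1{2t}\sum_{i=1}^dB_{d_\rs+i}(t)^2$. By \eqref{eq:decomp},
\begin{equation}\label{eq:bessel}
 \Lambda_n(r)=Q_{d_r-d_\rs}(n)+\beta_r+o(1)
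 \qquad\text{uniformly in }\rs<r\le\alpha_0\log n .
\end{equation}
Lemma \ref{lem:chain} gives $\beta_r\le C\log(2+d_r)$, while
$E_n(r)\ge d_r/2+\log\log n-1$ for large $n$. Hence $\beta_r/E_n(r)\to0$
uniformly in this range. By \eqref{eq:cont}, we also have uniformly
\[
 \frac{E_n(r)}{\Psi((d_r-d_\rs)/2,\log\log n)}\to1 .
\]
The upper bounds in (a) and (b) now follow from Lemma \ref{lem:bessel}(i). The
lower bound in (b) has already been shown if $r_n\ge\alpha_0\log n$ infinitely
often, and otherwise follows from Lemma \ref{lem:bessel}(ii). It implies the
lower bound in (a).

For (d), boundedness when $r<r^+$ is clear from \eqref{eq:bessel}. For
$r\ge r^+$ we use the Kolmogorov--Dvoretzky--Erd\H{o}s test
\cite[Section 4.12]{IM65}. It states that if $\nu\ge1$ and $h$ is continuous and
increases to infinity, then $Q_\nu(t)>h(t)$ for arbitrarily large $t$ with
probability zero or one, according as $\int^\infty h^{\nu/2}e^{-h}\,dt/t$
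converges or diverges. Take $h=\varphi+K$, where $K\in\mathbb Z$ and $\varphi$ is
interpolated linearly. For every $K$, the integral converges exactly when
\eqref{eq:test} holds. Since $\sup_{n\le t\le n+1}|Q_\nu(t)-Q_\nu(n)|\to0$ a.s.\
and $\beta_r$ does not depend on $n$, part (d) follows from \eqref{eq:bessel}.
\end{proof}

\section{Proof of Propositions \ref{prop:small} and \ref{prop:large}}
\label{sec:proof}

We write $\ell=\log n$, and $n$ is always taken sufficiently large. An event
holds \emph{with overwhelming probability} (w.o.p.) if its complement has
probability $O(n^{-q})$ for every $q$, uniformly in all other parameters.
Polynomially many such events hold simultaneously w.o.p., and hence eventually
a.s. We write $|\cdot|$ for the $\ell^1$-norm and $\|\cdot\|$ for the Euclidean
norm of a vector.

Freedman's inequality \cite{Fre75} states that a martingale $M$ with $M_0=0$,
increments at most $u$ in absolute value, and predictable variance at most $v$
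satisfies $\PP[|M_J|\ge x]\le2\exp(-x^2/(2v+2ux/3))$. In particular,
\begin{equation}\label{eq:freedman}
 |M_J|\le\ell\sqrt v+\ell^2u\qquad\text{w.o.p.}
\end{equation}

\subsection{Preliminary computations}

For $r\ge\rs$ and $w\in\W_r$, let $p_w(a)=\Ps(wa)/\Ps(w)$. This vector depends
only on the last $\rs$ letters of $w$. Only finitely many vectors arise, so
constants may depend on them. Call $w$ \emph{branching} if $p_w$ is not a point
mass. The branching words of length $r$ have a total probability $\pi>0$ that
does not depend on $r$.

\begin{lem}\label{lem:chain}
There are $\lambda_0,\rho\in(0,1)$ such that $\Ps(w)\ge\lambda_0^r$ for
$w\in\W_r$, and
\begin{equation}\label{eq:decay}
 \Ps[X_{t+1:t+j}=v\,|\,X_{1:t}]\le C\rho^j
 \qquad\text{for all }t,j\ge0,\ v\in\A^j .
\end{equation}
The sequence $(d_r)_{r\ge\rs}$ is nondecreasing, and $d_r\ge c\rho^{-r}$.
\end{lem}

\begin{proof}
The first bound is immediate. If the block chain could visit $|\W_\rs|+1$
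nonbranching states in succession, it would contain a cycle that it cannot
leave, and irreducibility would force $H=0$. Every stretch of this length
therefore includes a transition whose probability is bounded away from one.
This gives \eqref{eq:decay}. Finally, $d_r=\sum_{w\in\W_r}(|\supp p_w|-1)$. This
is nondecreasing because each $w\in\W_r$ is a suffix of a word in $\W_{r+1}$,
and it is at least $\pi/\max_w\Ps(w)$.
\end{proof}

For a probability vector $p$ and $N\in\mathbb Z_+^{\supp p}$, define
\[
 T_p(N)=\sum_aN_a\log\frac{N_a}{|N|p(a)},\qquad
 z_p(N)=\left(\frac{N_a-|N|p(a)}{\sqrt{p(a)}}\right)_{a\in\supp p}.
\]
The vector $z_p(N)$ lies in the orthogonal complement $\mathcal E_p$ of
$\sqrt p$ in $\mathbb R^{\supp p}$, whose dimension we denote by $\kappa_p$. We
have
\begin{gather}
 0\le T_p(N)\le C|N|,\qquad T_p(N)\le\|z_p(N)\|^2/|N|,\label{eq:T1}\\
 |T_p(N)-T_p(N')|\le C\ell\,|N-N'|\qquad\text{if }|N|,|N'|\le n,\label{eq:T2}\\
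 \left|T_p(N)-\frac{\|z_p(N)\|^2}{2|N|}\right|
 \le C\frac{\|z_p(N)\|^3}{|N|^2}.\label{eq:T3}
\end{gather}
Here \eqref{eq:T1} consists of the usual bounds on relative entropy. For
\eqref{eq:T2}, pass from $N$ to $N'$ through $N\wedge N'$ one count at a time.
Inequality \eqref{eq:T3} follows from $|(1+u)\log(1+u)-u-u^2/2|\le C|u|^3$ for
$u\ge-1$.

Let $g_p(\lambda)=\EE T_p(\Pi)$, where the coordinates of $\Pi$ are independent
Poisson variables with means $\lambda p(a)$. Expanding the logarithm gives
$g_p(\lambda)=\sum_{a\in\supp p}f(\lambda p(a))-f(\lambda)$. Consequently,
\begin{equation}\label{eq:D}
 D_n(r)=\sum_{w\in\W_r}g_{p_w}(m_w),\qquad m_w:=n\Ps(w).
\end{equation}
For $u\ge-1$ we have $(1+u)\log(1+u)-u=u^2/2-u^3/6+u^4/12+O(|u|^5)$. Taking
$u=N/\lambda-1$ and using the central moments $\lambda$, $\lambda$,
$3\lambda^2+\lambda$ of the Poisson law, we obtain
\begin{equation}\label{eq:f}
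 f(\lambda)=\frac12+\frac1{12\lambda}+O(\lambda^{-3/2})
 \qquad(\lambda\to\infty).
\end{equation}
Conditioning on $|\Pi|$ and using \eqref{eq:T1} and \eqref{eq:f}, we find
\begin{equation}\label{eq:g}
\begin{gathered}
 \lambda e^{-\lambda}H(p)\le g_p(\lambda)\le\kappa_p(1-e^{-\lambda}),\\
 g_p(\lambda)=\lambda H(p)+O(\lambda^2)\quad(\lambda\to0),\qquad
 g_p(\lambda)=\kappa_p/2+O(1/\lambda)\quad(\lambda\to\infty),
\end{gathered}
\end{equation}
where $H(p)$ is the entropy of $p$. Thus $g_p=0$ if $p$ is a point mass, and
otherwise $g_p(\lambda)$ is comparable to $\lambda\wedge1$.

We call $X_{t-r:t-1}$ the \emph{context} at time $t$. For a finite set $I$ of
times larger than $r$, and $w\in\W_r$, put
\[
 N_I(w)=\big(\#\{t\in I:X_{t-r:t}=wa\}\big)_{a\in\supp p_w},\qquad
 z_I(w)=z_{p_w}(N_I(w)).
\]
Intervals of times always consist of integers. The likelihood is maximized by
the empirical transition probabilities and a point mass at $X_{1:r}$, so
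\begin{equation}\label{eq:S}
 S_n(r)=\sum_{w\in\W_r}T_{p_w}(N_{(r,n]}(w)).
\end{equation}
In the next two subsections, $\rs\le r\le\bar\alpha\ell$ for an arbitrary fixed
constant $\bar\alpha$, so that $|\W_r|$ is at most polynomial in $n$.

\subsection{Control of the counts}

Let $\varpi$ be the period of the block chain. Denote by $\Pc$ the law $\Ps$
conditioned on $X_{1:\rs}$ belonging to a given cyclic class. Then $\Ps$ is the
average of $\varpi$ such laws, and it suffices to prove w.o.p.\ statements under
each of them. Under $\Pc$, the law of $X_{t+1:\infty}$ is $\varpi$-periodic in
$t$, and its average over a period is $\Ps$. In particular, it is at most
$\varpi\Ps$.

By the convergence theorem for finite chains, the conditional law of
$X_{t+u:\infty}$ given $X_{1:t}$ under $\Pc$ is within $Ce^{-cu}$ of its
unconditional law in total variation. This yields the following
\emph{decoupling property}. Suppose that $I_1,\ldots,I_J\subseteq(r,n]$ satisfy
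$\min I_{j+1}-\max I_j\ge\ell^2$. Then, under $\Pc$, the $J$ families
$(X_{t-r:t})_{t\in I_j}$ agree w.o.p.\ with independent families that have the
same marginal laws.

\begin{lem}\label{lem:counts}
Let $I\subseteq(r,n]$ and $F\subseteq\W_r$ be nonrandom, let
$N=\sum_{w\in F}|N_I(w)|$, and let $\mu$ be the mean of $N$ under $\Pc$. Then
$|N-\mu|\le C(\ell^2\sqrt\mu+\ell^4)$ w.o.p.\ under $\Pc$. Consequently, w.o.p.\
under $\Ps$,
\begin{equation}\label{eq:typ}
 \big||N_I(w)|-|I|\,\Ps(w)\big|\le C(\ell^2\sqrt{m_w}+\ell^4)
\end{equation}
for all $w\in\W_r$ and all intervals $I\subseteq(r,n]$.
\end{lem}

\begin{proof}
Split $I$ into its residue classes modulo $\lceil\ell^2\rceil$. After
decoupling, the contribution of the $i$th class is a sum of independent
Bernoulli variables, with mean $\mu_i$, say. By \eqref{eq:freedman} it differs
from $\mu_i$ by at most $\ell\sqrt{\mu_i}+\ell^2$ w.o.p. Sum over $i$ and apply
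the Cauchy--Schwarz inequality. For \eqref{eq:typ}, note that
$\mu=|I|\Ps(w)+O(1)$ when $I$ is an interval and $F=\{w\}$.
\end{proof}

\subsection{Coupling with Brownian motion}

We use the following theorem \cite[Theorem 4]{KMT75}. There exist i.i.d.\
uniform variables $U_i$ on $[0,1]$ and a centered Gaussian process
$\mathcal K(y,t)$ with covariance $(t\wedge t')(y\wedge y'-yy')$ such that, for
all $n\ge2$ and $x>0$,
\[
 \PP\Bigg[\max_{m\le n}\sup_y\Bigg|\sum_{i\le m}(\one_{U_i\le y}-y)
 -\mathcal K(y,m)\Bigg|>(C\log n+x)\log n\Bigg]\le Ce^{-cx}.
\]
Partition $[0,1]$ into intervals of lengths $p(a)$ and take $x=\ell^2$. We
obtain an infinite i.i.d.\ sequence of letters with law $p$, called a
\emph{stack}, and a standard Brownian motion $Z$ in $\mathcal E_p$, such that
\begin{equation}\label{eq:kmt}
 \max_{m\le n}\|\zeta(m)-Z(m)\|\le C\ell^3\qquad\text{w.o.p.}
\end{equation}
Here $\zeta(m)$ is $z_p$ evaluated at the counts of the first $m$ letters of the
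stack.

Let $r\le t_0<n$, and suppose that $X_{1:t_0}$ has been generated. For each
$w\in\W_r$, take a stack with law $p_w$ together with its Brownian motion $Z_w$.
These pairs are chosen independent of each other and of $X_{1:t_0}$. For
$t_0<t\le n$, let $X_t$ be the first unused letter in the stack of the context
at time $t$. The resulting chain has the correct law. We say that it is
\emph{generated from stacks of order $r$} on $(t_0,n]$.

\begin{lem}\label{lem:stack}
In this construction, w.o.p., for all $w\in\W_r$ and $t_0<t\le n$,
\begin{equation}\label{eq:couple}
 \big\|z_{(t_0,t]}(w)-Z_w((t-t_0)\Ps(w))\big\|\le C(\ell^2m_w^{1/4}+\ell^3).
\end{equation}
Moreover, w.o.p., every $w\in\W_r$ with $m_w\ge\ell^{20}$ satisfies, for
$I=(r,n]$,
\begin{equation}\label{eq:quad}
 \|z_I(w)\|\le C\ell\sqrt{m_w},\qquad
 \left|T_{p_w}(N_I(w))-\frac{\|z_I(w)\|^2}{2m_w}\right|\le C\ell^4m_w^{-1/2}.
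\end{equation}
\end{lem}

\begin{proof}
We have $z_{(t_0,t]}(w)=\zeta_w(|N_{(t_0,t]}(w)|)$. By Gaussian tail bounds,
w.o.p.\ $\|Z_w(u)-Z_w(v)\|\le\ell|u-v|^{1/2}$ for all $w$, all
$u\in\{0,\ldots,n\}$ and all $v\in\Ps(w)\{0,\ldots,n\}$. Combining this with
\eqref{eq:kmt} and \eqref{eq:typ} gives \eqref{eq:couple}.

The second assertion concerns only the law of the chain, so we may take
$t_0=r$. The bound on $\|z_I(w)\|$ then follows from \eqref{eq:couple} and the
Gaussian bound with $u=0$. By \eqref{eq:typ},
$|N_I(w)|=m_w(1+O(\ell^2m_w^{-1/2}))$. It remains to apply \eqref{eq:T3}.
\end{proof}

\subsection{Small orders}

We need coordinates that are compatible across orders. Let $\mathcal H_r$ be the
space of functions $h:\W_{r+1}\to\mathbb R$ with $\sum_ap_w(a)h(wa)=0$ for all
$w\in\W_r$, equipped with the inner product of $L^2(\Ps)$. Its dimension is
$d_r$. By stationarity and the Markov property, ignoring the first letter embeds
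$\mathcal H_r$ isometrically in $\mathcal H_{r+1}$. We can therefore choose
$h_1,h_2,\ldots$ so that $h_1,\ldots,h_{d_r}$ is an orthonormal basis of
$\mathcal H_r$ for every $r\ge\rs$. Put
\[
 M^r(I)=\Bigg(\sum_{t\in I}h_i(X_{t-r:t})\Bigg)_{i\le d_r}.
\]
If $r\le R<\min I$, then $M^r(I)$ consists of the first $d_r$ coordinates of
$M^R(I)$.

The map $h\mapsto(\Ps(wa)^{1/2}h(wa))_{w,a}$ is an isometry from $\mathcal H_r$
onto $\bigoplus_w\mathcal E_{p_w}$, and
\[
 \sum_{t\in I}h(X_{t-r:t})
 =\sum_{w,a}\Ps(wa)^{1/2}h(wa)\,\frac{z_I(w)_a}{\Ps(w)^{1/2}}
 \qquad(h\in\mathcal H_r).
\]
Hence there is a nonrandom linear isometry
$\mathcal U_r:\bigoplus_w\mathcal E_{p_w}\to\mathbb R^{d_r}$ with
\begin{equation}\label{eq:iso}
 M^r(I)=\mathcal U_r\big(\Ps(w)^{-1/2}z_I(w)\big)_{w\in\W_r}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:small}]
By Lemma \ref{lem:chain}, we can choose $\alpha_0>0$ so that, for large $n$ and
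$r\le8\alpha_0\ell+1$,
\begin{equation}\label{eq:alpha}
 \Ps(w)\ge n^{-0.01}\ \text{ for all }w\in\W_r,
 \qquad\text{and therefore}\qquad|\W_r|\le n^{0.01}.
\end{equation}
The assertion about $D_n(r)$ follows from \eqref{eq:D}, \eqref{eq:g} and
\eqref{eq:alpha}.

\textbf{Construction.} Let $R_j=\lfloor8\alpha_0\log2^j\rfloor$, and choose
$j_1$ so that $\rs\le R_j\le2^j$ for $j\ge j_1$. Draw $X_{1:2^{j_1}}$ from
$\Ps$. For each $j\ge j_1$, generate the chain on $(2^j,2^{j+1}]$ from a fresh
independent family of stacks of order $R_j$, with Brownian motions $Z_{j,w}$.
Write $B^r=(B_i)_{i\le d_r}$, and define, for $0\le t\le2^j$,
\[
 B^{R_j}(2^j+t)-B^{R_j}(2^j)=
 \mathcal U_{R_j}\big(\Ps(w)^{-1/2}Z_{j,w}(t\Ps(w))\big)_{w\in\W_{R_j}}.
\]
By scaling, the right-hand sides are standard Brownian motions, and they are
independent for different $j$. All increments of $B_1,B_2,\ldots$ not specified
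by this formula are taken from further independent Brownian motions. Then the
$B_i$ are independent standard Brownian motions.

Apply \eqref{eq:couple} and \eqref{eq:alpha} with $2^{j+1}$ in place of $n$, and
use \eqref{eq:iso}. By the Borel--Cantelli lemma, a.s.\ for all large $j$ and
all $t\in(2^j,2^{j+1}]$,
\begin{equation}\label{eq:block}
 \big\|M^{R_j}((2^j,t])-\{B^{R_j}(t)-B^{R_j}(2^j)\}\big\|
 \le Cj^2\,2^{j/4}\,2^{0.01j}\le2^{0.27j}.
\end{equation}

\textbf{Summation over blocks.} Let $\rs\le r\le\alpha_0\ell$, and choose $j_0$
with $n^{1/8}\le2^{j_0}<2n^{1/8}$. Then $R_j\ge r$ for $j\ge j_0$, so
\eqref{eq:block} controls the first $d_r$ coordinates in all these blocks.

The initial stretch is negligible. Indeed, \eqref{eq:iso} gives
$\|M^r(\{t\})\|^2\le1/\Ps(X_{t-r:t})\le n^{0.01}$, so that
$\|M^r((r,2^{j_0}])\|\le2n^{0.13}$. Also, a.s.\ for large $n$, we have
$|B_i(t)|\le\ell\sqrt t$ for all integers $i,t\le n$. As $d_r\le n^{0.01}$, this
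gives $\|B^r(2^{j_0})\|\le n^{0.13}$ and $\|B^r(n)\|\le n^{0.51}$. Summing
\eqref{eq:block} over $j\ge j_0$, we obtain
\[
 \|M^r((r,n])-B^r(n)\|\le Cn^{0.27},\qquad
 \big|\|M^r((r,n])\|^2-\|B^r(n)\|^2\big|\le Cn^{0.78}.
\]
On the other hand, $m_w\ge n^{0.99}$ for all $w\in\W_r$. So \eqref{eq:S},
\eqref{eq:quad} and \eqref{eq:iso} show that a.s.\ for large $n$,
\[
 \left|S_n(r)-\frac{\|M^r((r,n])\|^2}{2n}\right|
 \le C\ell^4n^{0.01-0.495}.
\]
These estimates are uniform in $r$, and the proposition follows.
\end{proof}

\subsection{Large orders}

Fix $\alpha>0$ and $\bar\alpha>\alpha$ with $\bar\alpha\log(1/\rho)\ge4$. Let
$\mathsf B$ be the set of branching words of length $r$, and put
$V=\sum_{w\in\mathsf B}(m_w\wedge1)$. By \eqref{eq:D} and \eqref{eq:g}, $D_n(r)$
is comparable to $V$. By \eqref{eq:decay},
\begin{equation}\label{eq:V}
 V=\sum_{w\in\mathsf B}\Ps(w)\min\{n,1/\Ps(w)\}\ge c\min\{n,\rho^{-r}\}
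 \ge n^{2\delta}\qquad\text{for }r\ge\alpha\ell
\end{equation}
and some $\delta>0$. This proves the first assertion of Proposition
\ref{prop:large}. The main step towards the second is the following.

\begin{lem}\label{lem:lln}
For $\alpha\ell\le r\le\bar\alpha\ell$, we have
$|S_n(r)-D_n(r)|\le CV/\ell^2$ w.o.p.
\end{lem}

\begin{proof}
Only branching words contribute to \eqref{eq:D} and \eqref{eq:S}. Call
$w\in\mathsf B$ \emph{frequent} if $m_w\ge\ell^{20}$, and \emph{rare} otherwise.
Let $\mathsf R$ be the set of rare words. There are at most $V$ frequent words,
and
\begin{equation}\label{eq:rare}
 \sum_{w\in\mathsf R}m_w\le\ell^{20}V .
\end{equation}
By \eqref{eq:V}, $V$ exceeds any fixed power of $\ell$; we use this without
comment.

\textbf{Frequent words.} Generate the chain from stacks of order $r$ on
$(r,n]$. By Lemma \ref{lem:stack}, w.o.p., every frequent word satisfies
\[
 T_{p_w}(N_{(r,n]}(w))=\frac{\|Z_w((n-r)\Ps(w))\|^2}{2m_w}
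 +O(\ell^3m_w^{-1/4}),
\]
and the error is $O(\ell^{-2})$. The sum of the main terms is $(n-r)/(2n)$ times
a chi-square variable with $d=\sum\kappa_{p_w}\le CV$ degrees of freedom, where
the sum runs over the frequent words. This variable is
$d+O(\ell\sqrt d+\ell^2)$ w.o.p. By \eqref{eq:g}, the frequent words contribute
$d/2+O(V\ell^{-20})$ to $D_n(r)$. Their contributions to $S_n(r)$ and $D_n(r)$
thus differ by $O(V/\ell^2)$ w.o.p.

\textbf{Rare words: reduction to independent blocks.} We now work under $\Pc$.
Let $K=\varpi\lceil\ell^{26}\rceil$. Place as many intervals $I_1,\ldots,I_J$ of
length $K$ in $(r,n]$ as possible, leaving $\lceil\ell^2\rceil$ times between
consecutive intervals. Then
\[
 0\le n-JK\le Cn\ell^{-24}.
\]
By \eqref{eq:rare}, the expected number of uncovered times with a rare context
is at most $CV\ell^{-4}$. By Lemma \ref{lem:counts}, the actual number obeys
such a bound w.o.p. By \eqref{eq:T2}, discarding these times changes the
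contribution of the rare words by at most $CV\ell^{-3}$. After decoupling, it
therefore suffices to study
\[
 Y=\sum_{w\in\mathsf R}T_{p_w}\Bigg(\sum_{j=1}^J\xi_j(w)\Bigg),
\]
where the arrays $\xi_j$ are independent and $\xi_j$ has the law of
$(N_{I_j}(w))_{w\in\mathsf R}$. As $K$ is a multiple of $\varpi$, we have
$\EE\xi_j(w)=K\Ps(w)p_w$.

\textbf{Rare words: concentration.} By \eqref{eq:T2}, replacing $\xi_j$ by zero
changes $Y$ by at most $C\ell|\xi_j|$, and $|\xi_j|\le K$. The Doob martingale
of $Y$ with respect to $\xi_1,\ldots,\xi_J$ therefore has increments at most
$C\ell K$. Its predictable variance is at most
\[
 C\ell^2\sum_j\EE|\xi_j|^2\le C\ell^2K\sum_{w\in\mathsf R}m_w\le C\ell^{48}V .
\]
By \eqref{eq:freedman}, $|Y-\EE Y|\le C(\ell^{25}\sqrt V+\ell^{29})\le V/\ell^2$
w.o.p.

\textbf{Rare words: the mean.} At most $2|\A|^{\sqrt\ell}=n^{o(1)}$ words of
length $r$ have a period of at most $\sqrt\ell$. By \eqref{eq:T1}, each rare word
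contributes at most $C\ell^{20}$ to $\EE Y$ and to $D_n(r)$. These periodic words
may thus be ignored.

Let $w$ be any other rare word. If $w$ is the context at times $t<t'$, then
$t'-t>\sqrt\ell$. The second occurrence prescribes the $\lfloor\sqrt\ell\rfloor$
letters preceding time $t'$, all of which come after the first occurrence.
Hence \eqref{eq:decay} gives
\begin{equation}\label{eq:fact}
 \EE\big[|\xi_j(w)|(|\xi_j(w)|-1)\big]\le CK^2\Ps(w)\rho^{\sqrt\ell}.
\end{equation}

We use an elementary coupling. Let $\xi$ be a random vector with nonnegative
integer entries and $\EE|\xi|\le1$. Let $\xi'$ equal the unit vector $e_a$ with
probability $\EE\xi_a$, and zero with the remaining probability. We can arrange
that $\xi'=\xi$ on $\{|\xi|=1\}$, and then
\[
 \EE|\xi-\xi'|\le2\,\EE[|\xi|\one_{|\xi|\ge2}]\le2\,\EE[|\xi|(|\xi|-1)].
\]
Apply this both to $\xi_j(w)$ and to a vector of independent Poisson variables
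with the same means. The two can then be coupled at expected distance at most
$CK^2\Ps(w)\{\rho^{\sqrt\ell}+\Ps(w)\}$. Do this independently for each $j$, and
add a further independent Poisson vector with means $(n-JK)\Ps(w)p_w(a)$. We
obtain a coupling of $N=\sum_j\xi_j(w)$ with a vector $\Pi$ of independent
Poisson variables with means $m_wp_w(a)$, such that
\[
 \EE|N-\Pi|\le Cm_w\{K\rho^{\sqrt\ell}+K\Ps(w)+\ell^{-24}\}\le Cm_w\ell^{-24}.
\]
Recall that $|N|\le n$. Using \eqref{eq:T2} on $\{|\Pi|\le n\}$ and
\eqref{eq:T1} on its complement, we get
\[
 |\EE T_{p_w}(N)-g_{p_w}(m_w)|
 \le C\ell\,\EE|N-\Pi|+C\,\EE[|\Pi|\one_{|\Pi|>n}]
 \le Cm_w\ell^{-23}+Cm_w^2/n .
\]
By \eqref{eq:rare}, the sum of these errors is $O(V\ell^{-3})$. Thus $\EE Y$
differs from the contribution of the rare words to $D_n(r)$ by $O(V/\ell^2)$,
which completes the proof.
\end{proof}

\subsection{End of the proof}

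\begin{proof}[Proof of Proposition \ref{prop:large}]
Consider first $\alpha\ell\le r\le\bar\alpha\ell$. By \eqref{eq:quad},
$0\le S_n(\rs)\le C\ell^2$ w.o.p., and $\beta_r\le C\ell$. So \eqref{eq:decomp},
\eqref{eq:V} and Lemma \ref{lem:lln} give $\Lambda_n(r)/D_n(r)\to1$ a.s.,
uniformly in this range.

Now let $r\ge\bar\alpha\ell$, and put $R=\lceil\bar\alpha\ell\rceil$. For $t<t'$,
the equality $X_{t+1:t+R}=X_{t'+1:t'+R}$ determines $X_{t'+1:t'+R}$ as a function
of $X_{1:t'}$, even if the two windows overlap. By \eqref{eq:decay}, the
probability that some word of length $R$ occurs twice in $X_{1:n}$ is at most
$Cn^2\rho^R\le Cn^{-2}$. Hence a.s.\ for large $n$, no context of length
$r\ge R$ is repeated, and $L_n(r)=0$ for all such $r$. The ergodic theorem then
gives
\[
 \Lambda_n(r)=-L_n(\rs)=nH(1+o(1)).
\]
Finally, $m_w\le Cn^{-3}$ for all $w\in\W_r$, so \eqref{eq:D} and \eqref{eq:g}
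give
\[
 D_n(r)=n\sum_w\Ps(w)H(p_w)+O(n^{-2})=nH+O(n^{-2})
\]
uniformly in $r\ge R$.
\end{proof}

\appendix

\section{A law of iterated logarithm uniform in the dimension}\label{app:bessel}

The following lemma is obtained from the classical blocking argument by keeping
track of the dimension.

\begin{lem}\label{lem:bessel}
Let $B_1,B_2,\ldots$ be independent standard Brownian motions, and let
$Q_d(t)=\frac1{2t}\sum_{i\le d}B_i(t)^2$.
\begin{enumerate}
\item[(i)] $\displaystyle\limsup_{t\to\infty}\ \sup_{d\ge1}\
 \frac{Q_d(t)}{\Psi(d/2,\log\log t)}\le1$ a.s.
\item[(ii)] For any nonrandom integers $d(n)\ge1$,
 $\displaystyle\limsup_{n\to\infty}
 \frac{Q_{d(n)}(n)}{\Psi(d(n)/2,\log\log n)}\ge1$ a.s.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $0<\theta<1$, the process $\exp(\theta tQ_d(t)/T)$, $t\le T$, is a
submartingale whose terminal mean is $(1-\theta)^{-d/2}$. Doob's inequality,
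optimized over $\theta$, gives
\[
 \PP\Big[\sup_{t\le T}\,(t/T)\,Q_d(t)>\Psi(d/2,x)\Big]\le e^{-x}.
\]
Take $T=(1+\varepsilon)^{j+1}$ and $x=(1+\varepsilon)\log j+\varepsilon d$. The
right-hand side is summable over $j,d\ge1$. Hence a.s., for all large $j$, all
$d$ and all $(1+\varepsilon)^j\le t\le(1+\varepsilon)^{j+1}$,
\[
 Q_d(t)\le(1+\varepsilon)\,\Psi\big(d/2,(1+\varepsilon)\log j+\varepsilon d\big).
\]
Here $\log j=\log\log t+O(1)$. Let $\varepsilon\downarrow0$ and use
\eqref{eq:cont}.

(ii) Let $G$ have the gamma distribution with shape $D\ge1/2$. We claim that for
fixed $0<\varepsilon<1$ and all large $j$, uniformly in $D$,
\begin{equation}\label{eq:gamma}
 \PP[G\ge(1-\varepsilon)\Psi(D,\log j)]\ge1/j .
\end{equation}
If $D>(\log j)^2$, then $(1-\varepsilon)\Psi(D,\log j)\le D$ by \eqref{eq:psi},
and $\PP[G\ge D]$ is close to $1/2$ by the central limit theorem. If
$D\le(\log j)^2$, let $y=\Psi(D,(1-\varepsilon)\log j)$. Then
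$(1-\varepsilon)\Psi(D,\log j)\le y\le C(\log j)^2$. Integrating the density over
$[y,y+1]$ and using $\Gamma(D)\le CD^De^{-D}$, we get
\[
 \PP[G\ge y]\ge\frac c{y+1}\,(y/D)^De^{D-y}=\frac{c\,j^{-1+\varepsilon}}{y+1}.
\]
This proves \eqref{eq:gamma}.

Now fix an integer $K\ge2$, and let $n_j=K^j$. The variables
\[
 G_j=\frac1{2(n_j-n_{j-1})}\sum_{i\le d(n_j)}\{B_i(n_j)-B_i(n_{j-1})\}^2
\]
are independent and gamma distributed with shapes $d(n_j)/2$. By
\eqref{eq:gamma} and the second Borel--Cantelli lemma,
$G_j\ge(1-\varepsilon)\Psi(d(n_j)/2,\log j)$ infinitely often a.s. The triangle
inequality gives
\[
 Q_{d(n_j)}(n_j)^{1/2}\ge(1-1/K)^{1/2}G_j^{1/2}
 -K^{-1/2}Q_{d(n_j)}(n_{j-1})^{1/2}.
\]
Bound the last term by (i), and then let $\varepsilon\downarrow0$ and
$K\to\infty$.
\end{proof}

\section{Proof of Lemma \ref{lem:dim}}\label{app:dim}

Write $k=|\A|$. By \eqref{eq:D} and \eqref{eq:g}, we have
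$0\le D_n(r)\le(k-1)|\W_r|$. If some word has probability zero, then
$|\W_r|/k^r\to0$, so $b^\star=0$.

For the uniform i.i.d.\ law, $D_n(r)=k^rg(n/k^r)$, where
$g(\lambda)=kf(\lambda/k)-f(\lambda)$. As $g$ is continuous,
$b^\star=\sup g=b_\A$. By \eqref{eq:f},
\[
 g(\lambda)=\frac{k-1}2+\frac{k^2-1}{12\lambda}+O(\lambda^{-3/2})
 \qquad(\lambda\to\infty).
\]
Since also $g(\lambda)\le(k-1)(1-e^{-\lambda})$, the supremum is attained and
lies strictly between $(k-1)/2$ and $k-1$.

Finally, suppose that all words have positive probability and that $\Ps$ is not
uniform. For fixed $r$, $D_n(r)/k^r\to(k-1)/2$ as $n\to\infty$. Given
$\varepsilon>0$, \eqref{eq:g} provides $K$ such that
$g_{p_w}(\lambda)\le(k-1)/2+\varepsilon$ for all $w$ and all
$\lambda\notin[1/K,K]$. It therefore suffices to show that
\begin{equation}\label{eq:anti}
 \sup_n\,k^{-r}\,\#\{w\in\A^r:1/K\le n\Ps(w)\le K\}\to0\qquad(r\to\infty).
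\end{equation}

There exist words $u,v$ of a common length $q\ge2\rs$, with the same first $\rs$
letters and the same last $\rs$ letters, such that $\Ps(u)\ne\Ps(v)$. Otherwise
every word of length $q\ge2\rs$ would have probability at most $k^{2\rs-q}$.
This would give $H\ge\log k$, which holds only for the uniform law. By the
Markov property, replacing an occurrence of $u$ by $v$ multiplies the
probability of a word by $\Ps(v)/\Ps(u)$.

Draw $w$ uniformly from $\A^r$, and cut it into $\lfloor r/q\rfloor$ segments of
length $q$ and a remainder. Condition on the positions of the segments that lie
in $\{u,v\}$, and on all letters outside these segments. If there are $J$ such
segments, then $\log\Ps(w)$ is a constant plus $\log(\Ps(v)/\Ps(u))$ times a
binomial variable with parameters $J$ and $1/2$. The conditional probability
that it falls in any given interval of length $2\log K$ is thus at most
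$C/\sqrt{J+1}$. Since $J\to\infty$ in probability as $r\to\infty$, this proves
\eqref{eq:anti}. \qed

\end{document}
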